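\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,proof}
\usepackage[arrow,matrix,curve]{xy}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\nat}{\mathit{nat}}
\newcommand{\at}[2]{#1@#2}
\newcommand{\sub}[2]{#1|_{#2}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\logequ}{\Leftrightarrow}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\muW}{\mu\mathcal{W}}
\newcommand{\Reds}[1]{\mathcal{R}_{#1}}
\newcommand{\hred}{\mathit{red}}
\newcommand{\hblue}{\mathit{blue}}
\newcommand{\fewer}[1]{\mathit{le}_{#1}}
\newcommand{\nil}{\langle\rangle}
\newcommand{\LPO}{\mathrm{LPO}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\DNS}{\mathrm{DNS}}
\newcommand{\BI}{\mathrm{BI}_D}
\newcommand{\I}[2]{\mathrm{(#1)}\Rightarrow\mathrm{(#2)}}

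\title{A short proof of the hierarchy of finitely red streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bezem, Nakata and Uustalu ordered six constructive definitions of a stream
being finitely red, and measured the gaps between them by omniscience
principles. We give a short, self-contained proof of their theorem. The two
definitions that mix induction and coinduction are each replaced by one
explicit formula, after which every implication takes a few lines. The same
formulas yield a simple model showing that the two implications left open
in their paper are unprovable in intuitionistic higher-order arithmetic.
\end{abstract}

\section{Introduction}

A sequence of red and blue entries can have finitely many red entries in
several constructively different senses. We may know a position after which
there are none, or only a bound on their number, or merely that they cannot
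go on forever. Bezem, Nakata and Uustalu~\cite{BNU} compare six such senses.
Their main result, which is spread over Section~4 of their paper and
collected in its closing diagram, orders the six by strength and relates the
converse implications to the Limited Principle of Omniscience, Markov's
Principle, Double Negation Shift and Bar Induction. We state it as
Theorem~\ref{thm:main}.

Most of the work in the original proof is caused by two of the notions.
\emph{Almost always blue} is a least fixed point wrapped around a greatest
one, and \emph{streamless} asserts an inductive property of all members of a
coinductive type. Our proof eliminates these fixed points at the outset.
Let $T_n$ say that there is a red entry at or after position $n$, and write
$\neg_Q A$ for $A\imp Q$. The six notions then read as follows.
\begin{enumerate}[(a)]
\item Eventually all blue: $\exists n.\,\neg T_n$.
\item Boundedly red: for some $n$, there are fewer than $n$ red entries.
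\item Almost always blue: $\neg_Q\,\forall n.\,\neg_Q\neg_Q T_n$ for every
proposition $Q$.
\item Streamless red positions: for every $\alpha:\nat\to\nat$, some
position $n+\alpha\,n$ is blue.
\item Not not eventually all blue: $\neg\,\forall n.\,\neg\neg T_n$.
\item Not infinitely often red: $\neg\,\forall n.\,T_n$.
\end{enumerate}
Only (c) and (d) differ from the definitions in~\cite{BNU} by more than
notation. In this form, (c) is (e) with an arbitrary proposition in the role
of falsity, while (d) says that every proposed sequence of witnesses for
$\forall n.\,T_n$ fails somewhere. To use (c) one now chooses a proposition,
and to use (d) one chooses a function. The formula in (c) is borrowed from
Jibladze's work on the initial lift algebra~\cite{Jibladze}, and the one in
(d) is a variant of Veldman's almost-finiteness~\cite{VB,VeldmanAxioms}.

Section~\ref{sec:streams} fixes notation. Section~\ref{sec:notions} gives the
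original definitions and derives the forms above, and
Section~\ref{sec:analysis} proves the theorem, without assuming any lemma
of~\cite{BNU}. That section closes with the model, which the theorem does not
need. Section~\ref{sec:related} compares the proof with earlier work, and
Section~\ref{sec:conclusion} displays the resulting picture.

\section{Streams and omniscience principles}\label{sec:streams}

We reason constructively. As in~\cite{BNU}, single rule lines indicate
inductive definitions, double lines indicate coinductive ones, and functions
may be defined by cases on a decidable predicate. No choice principle beyond
unique choice is used.

A stream has the form $c~s$, where $c$ is one of the colors $R$, $B$ and $s$
is a stream. We write $\at{s}{n}$ for the color at position $n$ and
$\sub{s}{n}$ for the suffix starting there. Every function from $\nat$ to
colors gives a stream, so we may specify a stream by a decidable set of red
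positions. The predicates $\hred$ and $\hblue$ test the head of a stream. The
temporal modalities have their usual meaning: $\F\,X\,s$ says
$\exists n.\,X\,(\sub{s}{n})$, and $\G\,X\,s$ says
$\forall n.\,X\,(\sub{s}{n})$. Put
\[
T_n\,s \quad:=\quad \exists m\geq n.\ \at{s}{m}=R .
\]
Thus $T_n\,s$ is $\F\,\hred\,(\sub{s}{n})$, its negation is
$\G\,\hblue\,(\sub{s}{n})$, and $T_n\,(\sub{s}{k})\logequ T_{k+n}\,s$. When
$T_n\,s$ holds, a bounded search finds the first red position from $n$ on.

The Limited Principle of Omniscience, Markov's Principle, and the instance of
$\Sigma^0_1$ Double Negation Shift considered in~\cite{BNU} are
\[
\begin{array}{ll}
\LPO: & \forall s.\ T_0\,s\vee\neg T_0\,s,\\[2pt]
\MP:  & \forall s.\ \neg\neg T_0\,s\imp T_0\,s,\\[2pt]
\DNS: & \forall s.\ (\forall n.\,\neg\neg T_n\,s)\imp
        \neg\neg\,\forall n.\,T_n\,s.
\end{array}
\]
The first two apply to any statement $\exists n.\,p\,n$ with $p$ decidable,
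since such a statement is $T_0\,s$ for a suitable $s$.

Decidable Bar Induction, $\BI$, is the following principle about predicates
$P$ and $Y$ on finite sequences of natural numbers~\cite[Ch.~4]{TvD}. Suppose
that $P$ is decidable, that every $\alpha:\nat\to\nat$ has an initial segment
satisfying $P$, that $P$ implies $Y$, and that $Y\,\sigma$ holds whenever $Y$
holds for all one-element extensions $\sigma*m$. Then $Y\,\nil$.

\section{Six notions of ``finitely red''}\label{sec:notions}

\subsection{Eventually all blue and boundedly red}

Notion (a) is $\F\,(\G\,\hblue)\,s$, that is, $\exists n.\,\neg T_n\,s$.
Notion (b) is $\exists n.\,\fewer{n}\,s$, where\footnote{In~\cite{BNU},
$\fewer{n}$ is also presented coinductively, by rules concluding
$\fewer{n+1}\,(B~s)$ from $\fewer{n+1}\,s$ and $\fewer{n+1}\,(R~s)$ from
$\fewer{n}\,s$. That predicate implies the formula by induction on $m$.
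Conversely, the formula forces a positive index and passes from the
conclusion of each rule to its premise, so coinduction applies.}
\[
\fewer{n}\,s \quad:=\quad \forall m.\ \#\{k\leq m\mid \at{s}{k}=R\}<n .
\]

\subsection{Almost always blue}

For a stream predicate $X$, the weak until operator $\W_X$ and its least
fixed point $\muW$ are given by
\[
\infer={\W_X\,(B~s)}{\W_X\,s}
\qquad
\infer={\W_X\,(R~s)}{X\,s}
\qquad\qquad
\infer{\muW\,s}{\W_{\muW}\,s}
\]
Notion (c) is $\muW\,s$. Its induction principle says that $\muW$ implies
every $X$ that satisfies $\forall s.\,\W_X\,s\imp X\,s$.

We first unfold the inner fixed point.

\begin{lemma}\label{lem:W}
$\W_X\,s \;\logequ\; \forall k.\ (k\text{ is the first red position of }s)
\imp X\,(\sub{s}{k+1})$.
\end{lemma}
\begin{proof}
($\imp$): By induction on $k$, inverting the rule for $R$ when $k=0$ and the
rule for $B$ otherwise.

($\Leftarrow$): By coinduction. The right-hand side for $R~s$ gives $X\,s$,
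and the right-hand side for $B~s$ gives the right-hand side for $s$.
\end{proof}

For the outer fixed point, let $Q$ be a proposition and define
\[
J_Q\,s \quad:=\quad
\bigl(\forall n.\ (T_n\,s\imp Q)\imp Q\bigr)\imp Q .
\]
The premise of $J_Q\,s$ says that in proving $Q$ we may assume any one of the
statements $T_n\,s$. It is inherited by every suffix of $s$.

\begin{lemma}\label{lem:c}
$\muW\,s$ holds if and only if $J_Q\,s$ holds for every proposition $Q$.
\end{lemma}
\begin{proof}
($\imp$): Fix $Q$. By the induction principle, it is enough to derive $Q$
from $\W_{J_Q}\,s$ and the premise of $J_Q\,s$. That premise lets us assume
$T_0\,s$, so $s$ has a first red position $k$. Lemma~\ref{lem:W} gives
$J_Q\,(\sub{s}{k+1})$, whose premise is inherited from $s$. Hence $Q$.

($\Leftarrow$): Take $Q:=\forall k.\,\muW\,(\sub{s}{k})$. Since $Q$ implies
$\muW\,s$, it is enough to verify the premise of $J_Q\,s$. So fix $n$ and
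assume $T_n\,s\imp Q$. We prove $\muW\,(\sub{s}{k})$ for all $k$, by complete
induction on $\max(n-k,0)$. By Lemma~\ref{lem:W} and the rule for $\muW$, it
suffices to have $\muW\,(\sub{s}{m+1})$ for each red position $m\geq k$. If
$m<n$, the induction hypothesis provides this. If $m\geq n$, then $T_n\,s$
holds, hence so does $Q$, which provides it too.
\end{proof}

The second half uses a single explicit $Q$. The lemma can therefore be read
as a schema, and it requires no impredicative quantification.

\subsection{Streamless red positions}

A colist is a possibly infinite list, built coinductively from $\nil$ and
cons. It is finite if it reaches $\nil$ after finitely many entries. For
each $n$ we can decide whether it has more than $n$ entries, by unfolding it
at most $n+1$ times. Notion (d) says that the set $\Reds{s}$ of red positions
of $s$ is \emph{streamless}: all duplicate-free colists over $\Reds{s}$ are
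finite.

The diagram in~\cite{BNU} uses a second formulation, which we cover as well.
Write $n\succ_s m$ if $m=k+1$ for the first red position $k\geq n$. A chain
from $x_0$ is a colist $x_1\,x_2\ldots$ with
$x_0\succ_s x_1\succ_s x_2\succ_s\cdots$. The relation $\succ_s$ is
\emph{strongly normalizing at $0$} if all chains from $0$ are finite.

\begin{lemma}\label{lem:d}
For every stream $s$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\Reds{s}$ is streamless;
\item $\succ_s$ is strongly normalizing at $0$;
\item $\forall\alpha:\nat\to\nat.\ \exists n.\ \at{s}{(n+\alpha\,n)}=B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) $\imp$ (ii): A chain is strictly increasing. Subtracting $1$ from its
entries therefore gives a duplicate-free colist over $\Reds{s}$ of the same
length.

(ii) $\imp$ (iii): Given $\alpha$, define a chain $h\,n$ from $n$
corecursively:
\[
\begin{array}{ll}
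h\,n=\nil & \text{if } \at{s}{(n+\alpha\,n)}=B,\\
h\,n=m~(h\,m),\text{ where } n\succ_s m, &
  \text{if } \at{s}{(n+\alpha\,n)}=R.
\end{array}
\]
In the second clause $T_n\,s$ holds, so $m$ exists. As $h\,0$ is finite, the
first clause applies at some $n$.

(iii) $\imp$ (i): Let $\ell$ be a duplicate-free colist over $\Reds{s}$. If
$\ell$ has more than $n$ entries, the largest of the first $n+1$ is at least
$n$; define $\alpha\,n$ so that this entry is $n+\alpha\,n$. Otherwise put
$\alpha\,n=0$. In the first case $n+\alpha\,n$ is red. So for the $n$ given
by (iii), $\ell$ has at most $n$ entries.
\end{proof}

From now on we use (d) in the form (iii).

\subsection{The two negative notions}

Notion (e) is $\neg\G\,(\neg\G\,\hblue)\,s$, that is,
$\neg\,\forall n.\,\neg\neg T_n\,s$. Since $\forall n.\,\neg\neg T_n\,s$ is
equivalent to $\neg\,\exists n.\,\neg T_n\,s$, it is the double negation of
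(a). Notion (f) is $\neg\G\,(\F\,\hred)\,s$, that is,
$\neg\,\forall n.\,T_n\,s$.

\section{Analysis of the hierarchy}\label{sec:analysis}

We write $\I{x}{y}$ for the statement that every stream satisfying (x)
satisfies (y).

\begin{theorem}[Bezem, Nakata and Uustalu]\label{thm:main}\leavevmode
\begin{enumerate}[\upshape(1)]
\item $\mathrm{(a)\imp(b)\imp(c)\imp(d)\imp(f)}$ and
$\mathrm{(c)\imp(e)\imp(f)}$.
\item Each of $\I{b}{a}$ and $\I{c}{b}$ is equivalent to $\LPO$. Under $\LPO$
all six notions coincide; in particular, $\I{d}{c}$.
\item $\BI$ also implies $\I{d}{c}$.
\item Each of $\I{e}{d}$ and $\I{f}{d}$ is equivalent to $\MP$.
\item $\I{f}{e}$ is equivalent to $\DNS$.
\end{enumerate}
\end{theorem}

The five parts are the next five lemmas.

\subsection{Downward implications}

\begin{lemma}\label{lem:down}
$\mathrm{(a)\imp(b)\imp(c)\imp(d)\imp(f)}$ and
$\mathrm{(c)\imp(e)\imp(f)}$.
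\end{lemma}
\begin{proof}
$\I{a}{b}$: If $\neg T_n\,s$, then $\fewer{n+1}\,s$.

$\I{b}{c}$: We show $\forall s.\,\fewer{n}\,s\imp\muW\,s$ by induction on
$n$. No stream satisfies $\fewer{0}$. If $\fewer{n+1}\,s$, the suffix after
any red position satisfies $\fewer{n}$, hence $\muW$. So $\W_{\muW}\,s$ by
Lemma~\ref{lem:W}, and thus $\muW\,s$.

$\I{c}{d}$: Given $\alpha$, apply Lemma~\ref{lem:c} with
$Q:=\exists n.\,\at{s}{(n+\alpha\,n)}=B$. For each $n$, the color at
$n+\alpha\,n$ proves either $Q$ or $T_n\,s$, so the premise of $J_Q\,s$
holds.

$\I{c}{e}$: Apply Lemma~\ref{lem:c} with $Q:=\bot$.

$\I{d}{f}$: If $\forall n.\,T_n\,s$, let $n+\alpha\,n$ be the first red
position from $n$ on. This $\alpha$ refutes (d).

$\I{e}{f}$: $T_n\,s$ implies $\neg\neg T_n\,s$.
\end{proof}

\subsection{Upward implications}

Two applications of $\LPO$ lead from the weakest notion to the strongest, so
its sufficiency has to be proved only once.

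\begin{lemma}\label{lem:LPO}
$\LPO$ makes all six notions equivalent. Each of $\I{b}{a}$ and $\I{c}{b}$
implies $\LPO$.
\end{lemma}
\begin{proof}
Applied to the suffixes of $s$, $\LPO$ makes $T_n\,s$ a decidable predicate
of $n$. Applied again, it gives $\exists n.\,\neg T_n\,s$ or
$\forall n.\,T_n\,s$. Hence $\I{f}{a}$, and Lemma~\ref{lem:down} gives the
first claim.

For the second claim, fix $s$, and let $k$ denote its first red position, if
there is one. Define streams $t$ and $u$ by
\[
\at{t}{m}=R \;\logequ\; k\text{ exists and }m=k,
\qquad
\at{u}{m}=R \;\logequ\; k\text{ exists and }k\leq m\leq 2k .
\]
Both conditions are decided by $\at{s}{0},\ldots,\at{s}{m}$. To decide
$T_0\,s$, it is enough to find an $n$ such that $k<n$ if $k$ exists, for then
we can inspect the first $n$ colors of $s$.

We have $\fewer{2}\,t$. So $\I{b}{a}$ gives an $n$ with $\neg T_n\,t$, and
this $n$ will do.

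If $u$ has a red position, then $k$ exists and $u$ is blue beyond $2k$, so
all suffixes of $u$ satisfy (a), hence (c). By Lemma~\ref{lem:W}, this proves
$\W_{\muW}\,u$, and thus $\muW\,u$. So $\I{c}{b}$ gives an $n$ with
$\fewer{n}\,u$. This $n$ will do, because $u$ has $k+1$ red positions if $k$
exists.
\end{proof}

Notion (d) asserts that a certain decidable set is a bar, and the premise of
$J_Q$ supplies the matching induction step.

\begin{lemma}\label{lem:BI}
$\BI$ implies $\I{d}{c}$.
\end{lemma}
\begin{proof}
Let $s$ satisfy (d). By Lemma~\ref{lem:c}, we must derive an arbitrary $Q$
from the premise of $J_Q\,s$. For
$\sigma=\langle\sigma_0,\ldots,\sigma_{n-1}\rangle$ put
\[
P\,\sigma:=\exists i<n.\ \at{s}{(i+\sigma_i)}=B,
\qquad
Y\,\sigma:=(\neg P\,\sigma\imp Q).
\]
Then $P$ is decidable and implies $Y$, and by (d) every $\alpha$ has an
initial segment satisfying $P$. Suppose that $\sigma$ has length $n$, that
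$\forall m.\,Y\,(\sigma*m)$, and that $\neg P\,\sigma$. To prove $Q$ we may
assume $T_n\,s$, say $\at{s}{(n+m)}=R$. Then $\neg P\,(\sigma*m)$, and $Q$
follows from $Y\,(\sigma*m)$. So $\BI$ yields $Y\,\nil$. As $\neg P\,\nil$,
we obtain $Q$.
\end{proof}

For each $\alpha$, notion (f) gives the double negation of the existential
statement in (d). Markov's Principle is what removes it.

\begin{lemma}\label{lem:MP}
$\MP$, $\I{f}{d}$ and $\I{e}{d}$ are equivalent.
\end{lemma}
\begin{proof}
Assume $\MP$, let $s$ satisfy (f), and let $\alpha$ be given. If no position
$n+\alpha\,n$ were blue, we would have $\forall n.\,T_n\,s$. So by $\MP$ one
of them is blue. This proves $\I{f}{d}$, which in turn implies $\I{e}{d}$ by
Lemma~\ref{lem:down}.

Assume $\I{e}{d}$ and $\neg\neg T_0\,s$. Let $v$ be blue at $m$ exactly when
$s$ has a red position $\leq m$. Since $T_0\,s$ implies that $v$ satisfies
(a), the assumption $\neg\neg T_0\,s$ implies that $v$ satisfies (e), hence
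(d). Taking $\alpha$ constantly $0$ gives a blue position of $v$, and so
$T_0\,s$.
\end{proof}

The last part is propositional.

\begin{lemma}\label{lem:DNS}
$\I{f}{e}$ is equivalent to $\DNS$.
\end{lemma}
\begin{proof}
Fix $s$, and put $A:=\forall n.\,\neg\neg T_n\,s$ and
$C:=\forall n.\,T_n\,s$. The two statements are $\neg C\imp\neg A$ and
$A\imp\neg\neg C$, and both say $\neg(A\wedge\neg C)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Strictness}

Whether $\I{d}{e}$ and $\I{d}{c}$ are constructively provable is left open
in~\cite{BNU}. With (d) in the form (iii), one model deals with these and all
the other missing implications.

We use the standard topological semantics~\cite{FH}, \cite[Chs.~14--15]{TvD}.
The sheaves over a space form a model of intuitionistic higher-order
arithmetic with unique choice, a system in which all the definitions and
proofs above can be carried out. Truth values are open sets, and negation is
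the interior of the complement. Numerical $\exists$ is union, and numerical
$\forall$ is the interior of the intersection. Over an open set $U$, the
streams and the functions $\nat\to\nat$ are the continuous maps from $U$ to
$\{R,B\}^{\mathbb N}$ and to $\mathbb N^{\mathbb N}$, respectively.

\begin{proposition}\label{prop:strict}
Let $E\subseteq\{R,B\}^{\mathbb N}$ be the subspace of sequences that are
eventually all blue. In the model over $E$, the only valid implications
between distinct notions among \textup{(a)--(f)} are the composites of those
in Theorem~\textup{\ref{thm:main}(1)}.
\end{proposition}
\begin{proof}
Let $s$ be the stream given by the inclusion of $E$. Every finite word
extends to a member of $E$ with a red position $\geq n$, so the truth value
of $T_n\,s$ is dense. Hence $\forall n.\,\neg\neg T_n\,s$ is valid, and (e)
for $s$ has the empty truth value.

Now let $x\mapsto\alpha_x$ be a continuous map from an open set $U$ to
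$\mathbb N^{\mathbb N}$. The truth value of $\at{s}{(n+\alpha\,n)}=B$ is the
open set $\{x\in U\mid x(n+\alpha_x(n))=B\}$. These sets cover $U$, because
each $x$ is eventually all blue. So (d) is valid for $s$, and $\I{d}{e}$ is
not valid.

By Theorem~\ref{thm:main}, neither $\I{f}{e}$ nor $\DNS$ is valid. Now $\LPO$
implies $\MP$, and $\MP$ applied to suffixes gives $\DNS$, so these two
principles are not valid either. By the theorem again, none of $\I{b}{a}$,
$\I{c}{b}$, $\I{e}{d}$ is valid. Any implication that is not a composite of
downward ones yields one of these three, or $\I{d}{e}$, when composed with
downward ones.
\end{proof}

\section{Related work}\label{sec:related}

\paragraph{The original proof.}
The six notions and Theorem~\ref{thm:main} are due to Bezem, Nakata and
Uustalu~\cite{BNU}, and theirs is the only earlier proof of the whole theorem
that we know of. We have kept several of their ingredients.
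Lemma~\ref{lem:W} is a case of their Lemma~3.2, and the equivalence of (i)
and (ii) in Lemma~\ref{lem:d} is their Lemma~3.4, whose easy direction we
repeat. The streams $t$, $u$, $v$ all occur in their paper, and
Lemma~\ref{lem:DNS} is their contraposition argument.

The saving lies in the treatment of (c) and (d). Their proof comprises
Lemmas~3.2--3.7 and 4.1--4.11. It reaches $\I{c}{d}$ through accessibility
and strong normalization, and $\I{d}{f}$ through antifoundedness and the
greatest fixed point of a strong until operator. It derives $\LPO$ from
$\I{c}{b}$ by way of the $\omega$-th iterate of $\W$. The hard direction of
their Lemma~3.4 filters a colist and passes to the transitive closure of
$\succ_s$. None of these devices is needed here, and strong normalization
appears only so that their formulation of (d) is covered. Their three
inductive arguments under $\LPO$ become the first paragraph of the proof of
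Lemma~\ref{lem:LPO}, and their nested induction and coinduction for
$\I{c}{e}$ becomes the case $Q=\bot$ of Lemma~\ref{lem:c}. Part~(3), for
which they refer to Coquand and Spiwack~\cite{CS}, is proved here.

\paragraph{The two formulas.}
The condition $\forall Q.\,(\forall n.\,(p_n\imp Q)\imp Q)\imp Q$ on a
decreasing sequence of propositions $p_n$ is Jibladze's description of the
initial lift algebra~\cite{Jibladze}; see also van Oosten and
Simpson~\cite{vOS}. Lemma~\ref{lem:c} is the counterpart of his result for
$\muW$, with $p_n=T_n\,s$. We have not seen the formula applied to this
hierarchy before. Letting an arbitrary proposition stand for falsity is also
the idea of Friedman's translation~\cite{Friedman}.

Formula (iii) of Lemma~\ref{lem:d} is the Herbrand normal form of
$\exists n.\,\forall m.\,\at{s}{(n+m)}=B$. With strictly increasing sequences
in place of $n\mapsto n+\alpha\,n$, it is Veldman's condition that the blue
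positions be almost full, or the red ones
almost-finite~\cite{VB,VeldmanAxioms}. That condition is shown equivalent to
streamlessness in~\cite[Lemma~3.1]{BNU}, but is not used there to analyze the
hierarchy. Dropping monotonicity is what spares us the filtering of colists.
Working with Brouwer's axioms, Veldman proves analogues of $\I{d}{c}$ and
$\I{d}{e}$ for the Vitali relation~\cite[Theorem~33]{VeldmanEq}.

\paragraph{General sets and separations.}
Coquand and Spiwack~\cite{CS} study the counterparts of (a)--(d) for general
sets, namely enumerated, bounded, Noetherian and streamless sets, and relate
the step from Noetherian to bounded to $\LPO$. Firsov, Uustalu and
Veltri~\cite{FUV} compare further variants of Noetherianness. Bezem, Coquand,
Nakata and Parmann~\cite{BCNP} separate streamless from Noetherian sets in
Martin-L\"of type theory by realizability. Proposition~\ref{prop:strict}
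concerns decidable sets of natural numbers and a different formal system. Its
use of a generic eventually blue sequence is in the spirit of Lubarsky's
generic bounded sequence~\cite{Lubarsky}.

\section{Conclusion}\label{sec:conclusion}

In the picture below, solid arrows are constructively provable. A dashed
arrow is equivalent to its label, except that for $\I{d}{c}$ the two
principles named are only claimed to be sufficient.
\[
\xymatrix@R=2.8pc@C=5.5pc{
& \mathrm{(a)} \ar@/_/[d] & \\
& \mathrm{(b)} \ar@/_/[d] \ar@/_/@{-->}[u]_{\LPO} & \\
& \mathrm{(c)} \ar@/_/[dl] \ar[dr] \ar@/_/@{-->}[u]_{\LPO} & \\
\mathrm{(d)} \ar@/_/[dr] \ar@/_/@{-->}[ur]_{\BI\text{ or }\LPO}
& & \mathrm{(e)} \ar@{-->}[ll]^{\MP} \ar@/_/[dl] \\
& \mathrm{(f)} \ar@/_/@{-->}[ul]_{\MP} \ar@/_/@{-->}[ur]_{\DNS} &
}
\]
The proof uses induction on $\muW$ once, in Lemma~\ref{lem:c}, and mentions
colists only in Lemma~\ref{lem:d}. By Proposition~\ref{prop:strict},
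intuitionistic higher-order arithmetic proves no implication between the six
notions beyond those generated by the solid arrows.

\begin{thebibliography}{99}

\bibitem{BCNP}
Bezem, M., Coquand, T., Nakata, K., Parmann, E.:
\newblock Realizability at work: separating two constructive notions of
finiteness.
\newblock In: TYPES 2016, LIPIcs, vol.~97, pp.~6:1--6:23, 2018.

\bibitem{BNU}
Bezem, M., Nakata, K., Uustalu, T.:
\newblock On streams that are finitely red.
\newblock Log. Methods Comput. Sci., vol.~8(4:4), pp.~1--20, 2012.
arXiv:1210.1200.

\bibitem{CS}
Coquand, T., Spiwack, A.:
\newblock Constructively finite?
\newblock In: Scientific contributions in honor of Mirian Andr\'es G\'omez,
pp.~217--230, Universidad de La Rioja, 2010.

\bibitem{FUV}
Firsov, D., Uustalu, T., Veltri, N.:
\newblock Variations on Noetherianness.
\newblock In: MSFP 2016. arXiv:1604.01186.

\bibitem{FH}
Fourman, M.P., Hyland, J.M.E.:
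\newblock Sheaf models for analysis.
\newblock In: Applications of Sheaves, Lecture Notes in Math., vol.~753,
pp.~280--301, Springer, 1979.

\bibitem{Friedman}
Friedman, H.:
\newblock Classically and intuitionistically provably recursive functions.
\newblock In: Higher Set Theory, Lecture Notes in Math., vol.~669,
pp.~21--27, Springer, 1978.

\bibitem{Jibladze}
Jibladze, M.:
\newblock A presentation of the initial lift-algebra.
\newblock J. Pure Appl. Algebra, vol.~116, pp.~185--198, 1997.

\bibitem{Lubarsky}
Lubarsky, R.:
\newblock On the failure of BD-N and BD, and an application to the
anti-Specker property.
\newblock arXiv:1510.00990.

\bibitem{vOS}
van Oosten, J., Simpson, A.K.:
\newblock Axioms and (counter)examples in synthetic domain theory.
\newblock Ann. Pure Appl. Logic, vol.~104, pp.~233--278, 2000.

\bibitem{TvD}
Troelstra, A.S., van Dalen, D.:
\newblock Constructivism in Mathematics, vols.~I and II.
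\newblock North-Holland, 1988.

\bibitem{VeldmanEq}
Veldman, W.:
\newblock Equality and equivalence, intuitionistically.
\newblock arXiv:1911.09477.

\bibitem{VeldmanAxioms}
Veldman, W.:
\newblock On some of Brouwer's axioms.
\newblock arXiv:2202.06078.

\bibitem{VB}
Veldman, W., Bezem, M.:
\newblock Ramsey's theorem and the pigeonhole principle in intuitionistic
mathematics.
\newblock J. London Math. Soc., vol.~47, no.~2, pp.~193--211, 1993.

\end{thebibliography}
\end{document}
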